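\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ag}{\widehat{\mathfrak g}}
\newcommand{\tn}{\tilde{\mathfrak n}}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{{\mathbb C}[[h]]}
\newcommand{\si}[1]{H^{\frac{\infty}{2}+#1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Resolutions for deformed W--algebras]{A direct proof of the free field resolution theorem for deformed W--algebras}
\author{Claude}
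\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Sevostyanov's theorem on Drinfeld--Sokolov reduction for affine quantum groups: at generic level the reduction of the vacuum representation is concentrated in degree zero and is resolved, as a module over the deformed W--algebra, by reductions of Wakimoto modules. The homological part of the proof consists of one bicomplex and one filtration, and the undeformed vanishing theorem is proved along the way. We also determine how the reduction depends on the deformation parameter $h$. For $\mathfrak{sl}_2$ it is a flat deformation. In higher rank, with the original definitions, it is annihilated by $h$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a complex simple Lie algebra $\g$ of rank $l$ and a maximal nilpotent subalgebra $\n$. Feigin and E.~Frenkel \cite{FF1} obtained the W--algebra of $\g$ as the semi--infinite cohomology of $\n[z,z^{-1}]$, twisted by a character, with coefficients in the vacuum representation of the affine Lie algebra $\ag$. At generic level this cohomology has a resolution by Fock spaces, whose first differential is made of the screening operators.

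In \cite{S} Sevostyanov transferred this construction to the quantum group $U_h(\ag)$. He introduced a reduction functor, denoted below by $F_h$, a deformed W--algebra $W_{k,h}$, and semi--infinite cohomology spaces on which this algebra acts (\cite{S}, Theorem 5.2.2). His main theorem (\cite{S}, Theorem 5.3.3) concerns the vacuum representation $V_{k,h}$ at a level $k\notin\mathbb Q$. It says that $\si{n}(V_{k,h})=0$ for $n\neq0$, and that the Wakimoto modules $W_h(\lambda)$ give an exact sequence of $W_{k,h}$--modules
$$
0\to\si{0}(V_{k,h})\to F_h(W_h(0))\to\bigoplus_{i=1}^lF_h(W_h(-\alpha_i))\to\cdots .
$$
We prove both theorems, for every $\g$ and every Coxeter element.

Let us describe the earlier work. The argument of \cite{S} uses Voronov's theory of semijective complexes \cite{V1}, the Kac--Kazhdan criterion and its quantum analogue, semijectivity of Wakimoto modules, and a differential graded model of the Hecke algebra. It then reduces the resolution modulo $h$ and quotes the vanishing theorem for $\ag$. That theorem goes back to Feigin and Frenkel. It was proved at all levels by de Boer and Tjin \cite{BT} through a tensor decomposition of the BRST vertex algebra (see also \cite{FB}, Ch.~15), and was extended in \cite{FG,A,R}. We know of no other proof of the deformed statement.

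From \cite{S} we keep the definitions and the plan of reducing an induced Bernstein--Gelfand--Gelfand complex modulo $h$. None of the tools or results just listed is assumed. Three short arguments take their place.

First, we prove the undeformed vanishing theorem by passing to coinvariants of $z^{-1}\n[z^{-1}]$. The resulting complex has a nonnegative filtration whose associated graded complex is the Koszul complex of a surjective linear map. This Koszul differential is the one of \cite{BT}, and the filtration is a variant of Kazhdan's (see \cite{Ko}). No vertex algebras are needed.

Second, we compare $F_h$ with its classical counterpart. The comparison is stated in \cite{S} as an observation, but it needs a proof, because invariants, coinvariants and images need not commute with reduction modulo $h$. The answer, which appears to be new, depends on the rank. On the modules occurring in resolutions, $F_h$ is a flat deformation if $l=1$ and is \emph{annihilated by $h$} if $l\geq2$. The theorem follows in both cases. In the second case, however, the construction of \cite{S} gives back the undeformed W--algebra.

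Third, we obtain the action of $W_{k,h}$ from a formula for homomorphisms out of the semiregular module.

Section \ref{s1} contains the definitions. Section \ref{s2} treats affine Lie algebras, and Section \ref{s3} treats reduction modulo $h$. The two theorems are proved in Section \ref{s4}.

\section{Affine quantum groups and deformed W--algebras}\label{s1}

\subsection{Notation}\label{notation}

Write $\g=\n\oplus\bb_-$, where $\bb_-$ is the opposite Borel subalgebra. Let $a_{ij}$ be the Cartan matrix, $b_{ij}=d_ia_{ij}$ its symmetrization, $X_i\in\n$ the simple root vectors and $\kappa$ the Coxeter number. We give $\ag$ the principal grading, in which $xz^r$ has degree ${\rm ht}\,\alpha+r\kappa$ for $x\in\g_\alpha$. Then
$$
\tn=\n[z,z^{-1}]=\m\oplus\p,\qquad \m=z^{-1}\n[z^{-1}],\qquad \p=\n[z],
$$
where $\m$ has negative and $\p$ has positive degrees. Let $f$ be the combination of the negative simple root vectors with $(f,X_i)=1$ for all $i$. The character $\chi$ of $\tn$ is $\chi(xz^r)=\delta_{r,-1}(f,x)$.

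All modules and auxiliary spaces $U$ are graded, with degrees bounded above. Duals and $\hom$ are taken in the graded sense. As in \cite{S}, direct sums and tensor products over $\Ch$ are $h$--adically completed, and modules over quantum groups are topologically free over $\Ch$. We put $q=e^h$ and $\overline M=M/hM$.

Let $A=U_h(\ag')_k$ be the affine quantum group, without the derivation $\partial$, at level $k\in\C$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $A=B\otimes N=N\otimes B$. Here $N$ and $B$ deform the enveloping algebras of $\widehat\n_+$ and of the opposite Borel subalgebra. The semiregular module has two descriptions,
\begin{equation}\label{semireg}
S=A\otimes_NN^*\cong\hom_B(A,B),
\end{equation}
under which $1\otimes\xi$ is the function equal to $\xi$ on $N$. This map is bijective modulo $h$ by \cite{Ar,So,V2}, and hence is bijective. The first description gives a right action of $N$ on $S$, with $(\xi n)(n')=\xi(nn')$. The second gives a right action of $B$, by multiplication on the values. Both commute with $A$, and $A^\sharp$ denotes the algebra of operators which they generate.

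\subsection{Coxeter currents and the reduction functor}

A Coxeter element determines signs $\varepsilon_{ij}=-\varepsilon_{ji}=\pm1$ for $i\neq j$. Put $\varepsilon_{ii}=0$, choose numbers $\mu_{ij}$ with $\mu_{ji}-\mu_{ij}=\varepsilon_{ij}b_{ij}$, and consider the Taylor series
$$
G_{ij}(x)=\frac{q^{\mu_{ij}}-xq^{\mu_{ji}}}{1-xq^{b_{ij}}}\equiv1\pmod h .
$$
The Coxeter realization of $A$ (\cite{S1}, Section 2; \cite{S}, Sections 5.1 and 5.2) provides currents $e_i(u)=\sum_re_{i,r}u^{-r}$, $1\leq i\leq l$, acting in every $A$--module. The operator $e_{i,r}$ has degree $1+r\kappa$ and reduces to $X_iz^r$ modulo $h$. The currents satisfy
\begin{equation}\label{quad}
(u-q^{c_{ij}}v)[e_i(u),e_j(v)]=0,
\end{equation}
where $c_{ii}=0$ and $c_{ij}=\pm b_{ij}$ for $i\ne j$. For $i\neq j$ and $m=1-a_{ij}$ they also satisfy
\begin{multline}\label{serre}
\Sym\sum_{s=0}^m(-1)^s\begin{bmatrix}m\\ s\end{bmatrix}_{q^{d_i}}
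\prod_{a<b}G_{ii}\Bigl(\frac{u_b}{u_a}\Bigr)\prod_{a\leq s}G_{ji}\Bigl(\frac w{u_a}\Bigr)\prod_{a>s}G_{ij}\Bigl(\frac{u_a}w\Bigr)\\
\times e_i(u_1)\cdots e_i(u_s)e_j(w)e_i(u_{s+1})\cdots e_i(u_m)=0,
\end{multline}
where $\Sym$ is the sum over permutations of $u_1,\dots,u_m$. On a homogeneous vector each Fourier coefficient of \eqref{serre} is a finite sum, because the series $G$ move degree towards the right--hand factors. By \eqref{quad} the commutator $[e_{i,r},e_{i,s}]$ depends only on $r+s$. Being skew--symmetric, it vanishes.

Let $L$ be the free complex Lie algebra on the symbols $e_{i,r}$. Write $L=L^-\oplus L^+$, where $L^+$ is the part of degree $>0$ and $L^-$ is the part of degree $\leq0$. The map $\pi:L\to\tn$, $e_{i,r}\mapsto X_iz^r$, sends $L^+$ onto $\p$ and $L^-$ onto $\m$. We write $\chi$ also for $\chi\circ\pi$. The following classical fact describes the kernel of $\pi$.

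\begin{proposition}[\cite{E}, Section 1.3]\label{pres}
The ideal $\ker\pi$ is generated by the Fourier coefficients of $(u-v)[e_i(u),e_j(v)]$ and, for $i\ne j$, of $\ad e_i(u_1)\cdots\ad e_i(u_{1-a_{ij}})\,e_j(w)$.
\end{proposition}

\begin{definition}[\cite{S}, Section 5.2]
For an $A$--module $M$ let $J(M)\subset M$ be the closed $\Ch$--span of the vectors $(x-\chi(x))v$, $x\in L^-$, $v\in M$. The reduction of $M$ and the deformed W--algebra are
$$
F_h(M)={\rm Im}\bigl(M^{L^+}\to M/J(M)\bigr),\qquad W_{k,h}={\rm End}_{A^\sharp}F_h(S).
$$
\end{definition}

In \cite{S} the Lie algebra $L$ is taken over $\Ch$ and modulo \eqref{quad}. This changes neither $M^{L^+}$ nor $J(M)$. We allow all $\Ch$--linear endomorphisms commuting with $A^\sharp$, so our results also apply to the subalgebra spanned by homogeneous ones. The classical counterpart of $F_h$ is the functor on $\tn$--modules
$$
F(X)={\rm Im}\bigl(X^{\p}\to X/(\m-\chi)X\bigr).
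$$

\subsection{Semi--infinite cohomology}\label{sinf}

We call an $A$--module $P$ \emph{cofree} if $P\cong N^*\otimes U$ as an $N$--module. We call it \emph{good} if, in addition, $\overline P$ is a free graded $U(\m)$--module. The modules $S\otimes U$ are called \emph{standard}. They are good by \eqref{semireg}. A complex is \emph{uniform} if the degrees of its terms have a common upper bound. A \emph{good resolution} of $M$ is a uniform complex of good modules joined to $M$ by a chain of quasi--isomorphisms of uniform complexes.

Such resolutions are supplied by the bar construction. Put $T_0X=A\otimes_NX$ and $I_0X=\hom_B(A,X)$, and consider the usual complexes
$$
\cdots\to T_0^2X\to T_0X\to X\to0,\qquad 0\to X\to I_0X\to I_0^2X\to\cdots .
$$
They have contracting homotopies which are natural in $X$, namely $x\mapsto1\otimes x$ and evaluation at $1$. Taking total complexes, we get natural quasi--isomorphisms $T(X)\to X\to I(X)$ for every uniform complex $X$. Neither $T_0$ nor $I_0$ raises the upper bound on degrees. Moreover $I_0X$ is always cofree, and $T_0$ takes cofree modules to standard ones. Hence $R(X)=T(I(X))$ is a uniform complex of standard modules, and $R$ preserves quasi--isomorphisms.

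\begin{definition}
The semi--infinite cohomology of $M$ is $\si{n}(M)=H^n(F_h(R(M)))$.
\end{definition}

In \cite{S} these spaces are introduced through semijective resolutions, and are identified with the cohomology obtained by applying $F_h$ to a normalized two--sided bar complex (\cite{S}, Lemma 5.2.5). We take the bar description as the definition. The normalized complex is also a good resolution, with terms of the form $S\otimes U$. We show in Theorem \ref{action} that all good resolutions give the same answer.

\section{Reduction for affine Lie algebras}\label{s2}

\subsection{The standard bicomplex}

In this section we compare $F$ with Feigin's semi--infinite complex \cite{F}. The first lemma is Voronov's vanishing theorem (\cite{V1}, Theorem 2.1) in the presence of a character. The second is a version of a statement in \cite{V2}. We include proofs of both.

Feigin's complex of a $\tn$--module $X$, twisted by $\chi$, is
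$$
C(X)=\bigoplus_{a,b\geq0}C^{a,b},\qquad C^{a,b}=\Lambda^a\m\otimes\Lambda^b\p^*\otimes X,
$$
with $C^{a,b}$ in cohomological degree $b-a$. Since $\m$ and $\p$ are subalgebras, the differential is a sum $d'+d''$ of two anticommuting differentials. Up to signs, $d'$ is the cochain differential of $\p$ with coefficients in $\Lambda^a(\tn/\p)\otimes X$, and $d''$ is the chain differential of $\m$ with coefficients in $\Lambda^b(\tn/\m)^*\otimes X\otimes\C_{-\chi}$. We consider the subcomplex and the quotient complex
$$
Z(X)=\ker\bigl(d'|_{C^{\bullet,0}}\bigr),\qquad K(X)=C^{0,\bullet}/d''C^{1,\bullet}.
$$
Call $X$ \emph{adapted} if $H^{>0}(\p,X)=0$ and $H_{>0}(\m,X)=0$. If $P$ is good, then $\overline P$ is adapted, since by the PBW theorem it is cofree over $U(\p)$.

\begin{lemma}\label{bic}
{\rm(a)} If $H_{>0}(\m,X)=0$, then $C(X)\to K(X)$ is a quasi--isomorphism.

{\rm(b)} If $X$ is adapted, then $H^n(C(X))=0$ for $n\neq0$ and $H^0(C(X))=F(X)$. If moreover $l=1$, then $F(X)=X^\p/(\m-\chi)X^\p$.
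\end{lemma}

\begin{proof}
Each of the two vanishing conditions on $X$ persists when $X$ is replaced by $Y\otimes X$, for any graded module $Y$ bounded above. Indeed, filter $Y$ by degree. The successive quotients are trivial modules, and the filtration is finite on each homogeneous component of the (co)chain complex.

The terms of $d''$ containing $\chi$ raise the principal degree, and all other terms of $d'+d''$ preserve it. So the part $C_{\geq-n}$ of principal degree $\geq-n$ is a sub--bicomplex. It is bounded, because $\m$ and $\p^*$ have negative degrees. Its filtration by degree is finite, and the associated graded bicomplex is the one with $\chi=0$. Therefore $H_{>0}(\m,X)=0$ implies that $d''$ is exact on $C_{\geq-n}$ outside $a=0$. Likewise $H^{>0}(\p,X)=0$ implies that $d'$ is exact outside $b=0$. Passing to the union over $n$ proves (a), and shows that $Z(X)\to C(X)$ is a quasi--isomorphism for adapted $X$.

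Now $Z(X)$ lies in cohomological degrees $\leq0$ and $K(X)$ lies in degrees $\geq0$. So only $H^0$ survives, and the natural map $Z^0\to K^0$ factors as
$$
X^\p\twoheadrightarrow H^0(C(X))\hookrightarrow X/(\m-\chi)X .
$$
This identifies $H^0$ with $F(X)$. If $l=1$, then $\tn$ is abelian and $Z(X)=\Lambda\m\otimes X^\p$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{acyc}
The functor $F$ takes a uniform acyclic complex $X^\bullet$ of adapted modules to an acyclic complex.
\end{lemma}

\begin{proof}
Let $E^n\subset X^n$ be the cocycles, and let $d_0$ bound the degrees. The exact sequences $0\to E^n\to X^n\to E^{n+1}\to0$ give, for $i\geq1$ and $j\geq0$,
$$
H^i(\p,E^n)\cong H^{i+j}(\p,E^{n-j}),\qquad H_i(\m,E^n)\cong H_{i+j}(\m,E^{n+j}).
$$
The right--hand sides lie in degrees $\leq d_0-i-j$. Since $j$ is arbitrary, each $E^n$ is adapted. By Lemma \ref{bic} and the long exact sequence for $C(\cdot)$, the functor $F$ is exact on these short exact sequences.
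\end{proof}

\subsection{The vacuum representation}

Let $V$ be the vacuum representation of $\ag$ at any level. It is generated by a vector $v_0$ annihilated by $\g[z]$. Here we prove the vanishing theorem of \cite{BT}.

\begin{proposition}\label{vac}
$H^n(C(V))=0$ for $n\neq0$.
\end{proposition}

\begin{proof}
Put $\qq=z^{-1}\bb_-[z^{-1}]$ and $Y=U(\qq)v_0$, and let $Y_t$ be the PBW filtration of $Y$. Since $V=U(\m)\otimes Y$ is free over $U(\m)$, Lemma \ref{bic}(a) allows us to replace $C(V)$ by $K=K(V)$. We have $K^b\cong\Lambda^b\p^*\otimes Y$. An element of $C^{0,b}$ is brought to this form by the rule
\begin{equation}\label{rule}
\omega\otimes yv\equiv\chi(y)\,\omega\otimes v-y\omega\otimes v,\qquad y\in\m .
\end{equation}
The differential is induced by $\omega\otimes v\mapsto d_\p\omega\otimes v+\sum_s\xi^s\wedge\omega\otimes x_sv$. Here $x_s$ is a basis of root vectors of $\p$, $\xi^s$ is the dual basis, and $d_\p$ is the differential of $\Lambda\p^*$.

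Denote by a subscript $\m$ the projection onto $\m$ along $\qq$, $\g[z]$ and the center. For $x\in\g[z]$ and $y_1,\dots,y_t\in\qq$ we have
\begin{equation}\label{pbw}
xy_1\cdots y_tv_0\in\sum_j[x,y_j]_\m\,y_1\cdots\widehat{y_j}\cdots y_tv_0+Y_t+\m Y_{t-2}.
\end{equation}
This follows by induction on $t$ from $xy_1=[x,y_1]+y_1x$ and $[\qq,\m]\subset\m+\qq$.

An element of $K^b$ which is a weight vector for the Cartan subalgebra of $\g$ has a weight of some height $H\leq-b$. If it lies in $\Lambda^b\p^*\otimes Y_t$, we assign to it the filtration degree
$$
\nu=t-2H-b\geq0 .
$$
The differential raises $b$ by one. It preserves $H$, except in the terms containing $\chi$, where $H$ drops by one. By \eqref{rule} and \eqref{pbw}, the differential of $\omega\otimes y_1\cdots y_tv_0$ is therefore the sum of
\begin{equation}\label{koszul}
\sum_{s,j}\chi([x_s,y_j]_\m)\,\xi^s\wedge\omega\otimes y_1\cdots\widehat{y_j}\cdots y_tv_0,
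\end{equation}
of terms of height $H$ and PBW degree $\leq t$, and of terms of height $H-1$ and PBW degree $\leq t-2$. The expression \eqref{koszul} has the same $\nu$ as the original element, and the other terms have smaller $\nu$.

Thus ${\rm gr}\,K$ is the Koszul complex $\Lambda\p^*\otimes S(\qq)$ of the linear map
$$
\theta:\qq\to\p^*,\qquad\theta(yz^{-r-1})(xz^{r'})=\delta_{r,r'}([f,x],y)\quad(x\in\n,\ y\in\bb_-).
$$
By the representation theory of $\mathfrak{sl}_2$, the map $\ad f$ embeds $\n$ into the positive Borel subalgebra, which is dual to $\bb_-$. So $\theta$ is surjective, and the cohomology of ${\rm gr}\,K$ is $S(\ker\theta)$, placed in degree $0$. The filtration is exhaustive and bounded below. Hence $H^b(K)=0$ for $b\neq0$, by induction on $\nu$.
\end{proof}

\section{Reduction modulo $h$}\label{s3}

Throughout this section $P$ is a good $A$--module and $J=J(P)$.

\subsection{Invariants}

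\begin{lemma}\label{lift}
The map $P^{L^+}\to\overline P^{\,\p}$ is surjective.
\end{lemma}

\begin{proof}
Let $\mathcal U_d$ be the $\Ch$--span of the degree $d$ part of $U(L)$. Call an element $x\in L$ of degree $d$ \emph{small} if $xv\in h\,\mathcal U_dv$ for every homogeneous $v\in P$. The small elements span an ideal of $L$.

The generators in Proposition \ref{pres} are small. For the quadratic ones this follows from \eqref{quad}. For the others it follows from \eqref{serre}: since the modes of $e_i$ commute on $P$, setting $h=0$ in the scalar coefficients of \eqref{serre} gives $\pm m!\,\ad e_i(u_1)\cdots\ad e_i(u_m)e_j(w)$. So all homogeneous elements of $\ker\pi$ are small.

Suppose that $v$ is homogeneous and $L^+v\subset h^nP$ for some $n\geq1$. As $U(L)=U(L^-)U(L^+)$, every element of positive degree in $U(L)$ lies in $U(L)L^+$. Hence $\mathcal U_dv\subset h^nP$ for $d>0$, and so $xv\in h^{n+1}P$ for $x\in L^+\cap\ker\pi$. The map $x\mapsto h^{-n}xv\bmod h$ thus descends to $\p$. It is a homogeneous $1$--cocycle with values in $\overline P$.

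Since $H^1(\p,\overline P)=0$, there is $v'\in P$ of the same degree as $v$ with $L^+(v-h^nv')\subset h^{n+1}P$. Starting from any homogeneous lift of a $\p$--invariant vector and iterating, we obtain an $L^+$--invariant lift.
\end{proof}

\subsection{Coinvariants}

In higher rank the coinvariants are governed by the first order term of the Serre relation.

\begin{lemma}\label{tors}
If $l\geq2$, then $hP\subset J$.
\end{lemma}

\begin{proof}
Choose $i,j$ with $a_{ij}=-1$. Put $b=b_{ij}=-d_i$, $\varepsilon=\varepsilon_{ij}$ and $X_\beta=[X_i,X_j]$. Let $e_\beta(w)=\sum_r(X_\beta z^r)w^{-r}$ and $\delta(x)=\sum_{n\in\mathbb Z}x^n$. On $\overline P$ we have $[e_i(u),e_j(w)]=\delta(u/w)e_\beta(w)$, and $e_\beta$ commutes with $e_i$.

Write $G=1+h\gamma+O(h^2)$ and $p(x)=\sum_{n\geq1}x^n$. Then
$$
\gamma_{ii}=\mu_{ii}-2b\,p,\qquad\gamma_{ij}=\mu_{ij}+(1-\varepsilon)b\,p,\qquad\gamma_{ji}=\mu_{ji}+(1+\varepsilon)b\,p .
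$$
Since $q^{d_i}+q^{-d_i}\equiv2\pmod{h^2}$, relation \eqref{serre} reads
$$
2[e_i(u),[e_i(v),e_j(w)]]+h\Theta\equiv0\pmod{h^2},
$$
where $\Theta$ is the following operator on $\overline P$:
\begin{align*}
\Theta=\Sym_{u,v}\Bigl\{&\bigl(\gamma_{ii}(v/u)+2\gamma_{ji}(w/u)\bigr)\,e_i(u)[e_i(v),e_j(w)]\\
&-\bigl(\gamma_{ii}(v/u)+2\gamma_{ij}(v/w)\bigr)\,[e_i(u),e_j(w)]e_i(v)\Bigr\}.
\end{align*}
Interchanging $u$ and $v$ in the second line gives
$$
\Theta=\Sym_{u,v}\,\delta(v/w)\,\phi(w/u)\,e_i(u)e_\beta(w),
$$
where
\begin{align*}
\phi(x)&=\gamma_{ii}(x)+2\gamma_{ji}(x)-\gamma_{ii}(1/x)-2\gamma_{ij}(1/x)\\
&=2\varepsilon b\bigl(1+p(x)+p(1/x)\bigr)=2\varepsilon b\,\delta(x).
\end{align*}
Thus $\Theta=4\varepsilon b\,\delta(u/w)\delta(v/w)e_i(w)e_\beta(w)$. Taking the coefficient of $u^0v^0w$, we find that $x=[e_{i,0},[e_{i,0},e_{j,-1}]]$ acts on $P$ as $hx'$, where
$$
x'\equiv-2\varepsilon b\sum_{r+s=-1}(X_iz^r)(X_\beta z^s)\pmod h .
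$$

The degree of $x$ is $3-\kappa\leq0$, and $\chi(x)=0$. So $hx'P\subset J$. On the other hand, each summand above has exactly one factor in $\m$, which can be placed on the left. The character $\chi$ is nonzero on this factor only for $r=-1$, $s=0$. Hence on $\overline P$ the operator $x'$ agrees with $-2\varepsilon bX_\beta$ modulo $(\m-\chi)\overline P$.

Finally, $X_\beta$ acts surjectively on $\overline P\cong U(\widehat\n_+)^*\otimes U$, because $U(\widehat\n_+)$ has no zero divisors. Therefore $P=x'P+J+hP$, and so $hP\subset J+h^2P$. We iterate this inclusion and use that $J$ is closed.
\end{proof}

\begin{proposition}\label{red}
Reduction modulo $h$ induces a natural isomorphism
$$
F_h(P)/hF_h(P)\cong F(\overline P).
$$
The $\Ch$--module $F_h(P)$ is topologically free if $l=1$, and is annihilated by $h$ if $l\geq2$.
\end{proposition}

\begin{proof}
The image of $J$ in $\overline P$ is $(\m-\chi)\overline P$. So the map $F_h(P)\to F(\overline P)$ is defined, and it is surjective by Lemma \ref{lift}. If $l\geq2$, then $P/J=\overline P/(\m-\chi)\overline P$ by Lemma \ref{tors}, and the map is also injective.

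Let $l=1$. Then the operators $e_r=e_{1,r}$ commute. Lifting a homogeneous $U(\m)$--basis of $\overline P$ shows that $P$ is a completed free module over the polynomial algebra in the $e_r$, $r<0$. Hence $P/J$ is topologically free. Its submodule $F_h(P)$ is torsion free and separated. It is also complete, being an image of $P^{L^+}$, so it is topologically free.

Suppose that $v\in P^{L^+}$ maps to zero in $F(\overline P)$. By Lemma \ref{bic}(b) and Lemma \ref{lift}, $v$ is congruent modulo $hP$ to a finite sum $\sum_{r<0}(e_r-\chi(e_r))v_r$ with $v_r\in P^{L^+}$. The difference is invariant, so it lies in $hP^{L^+}$. Thus the class of $v$ lies in $hF_h(P)$.
\end{proof}

\begin{corollary}\label{exact}
{\rm(a)} If $P^\bullet$ is a complex of good modules and $H^n(F(\overline P{}^\bullet))=0$, then $H^n(F_h(P^\bullet))=0$.

{\rm(b)} The functor $F_h$ preserves quasi--isomorphisms between uniform complexes of good modules.
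\end{corollary}

\begin{proof}
(a) For $l\geq2$ the two complexes coincide. For $l=1$ we use successive approximation, as in \cite{S}. A cocycle of degree $n$ has the form $dy+hc$, and $c$ is again a cocycle since there is no torsion. We repeat this step and sum the resulting series.

(b) The cone is acyclic, and it stays acyclic modulo $h$ because its terms are torsion free. Apply Lemma \ref{acyc} and part (a).
\end{proof}

\section{Resolutions and screening operators}\label{s4}

\subsection{The action of the deformed W--algebra}

\begin{lemma}\label{nat}
The algebra $W_{k,h}$ acts on $F_h(P)$ for every good module $P$, naturally in $P$.
\end{lemma}

\begin{proof}
First consider standard modules. The natural map $F_h(S)\otimes U\to F_h(S\otimes U)$ is bijective modulo $h$, and so is bijective by Proposition \ref{red}. We let $w\in W_{k,h}$ act by $w\otimes1$. To prove naturality it suffices to check that $w$ commutes with $F_h(\varphi)$ for every homogeneous $A$--homomorphism $\varphi:S\to S\otimes U$.

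By \eqref{semireg}, $\varphi$ is a map from the induced module $A\otimes_NN^*$ to the coinduced module $\hom_B(A,B\otimes U)$. It is therefore determined by the linear map
$$
N^*\to B\otimes U,\qquad\xi\mapsto\varphi(1\otimes\xi)(1).
$$
Let $n_j$ be a homogeneous basis of $N$, and let $t_j\in B\otimes U$ be the images of the dual basis vectors. Let $b\otimes u$ act by $s\mapsto sb\otimes u$. Then
$$
\varphi(s)=\sum_j(sn_j)t_j .
$$
Indeed, the sum converges $h$--adically because the degrees of $S$ are bounded above. It defines an $A$--homomorphism which gives the same linear map $N^*\to B\otimes U$.

The same convergent formula describes $F_h(\varphi)$ on $F_h(S)$. Since $w$ is $\Ch$--linear and commutes with $A^\sharp$, it commutes with $F_h(\varphi)$.

If $P$ is any good module, then $T(P)$ consists of standard modules. By Corollary \ref{exact}(b), $F_h(P)$ is the cokernel of $F_h(T_0^2P)\to F_h(T_0P)$. This extends the action naturally to all good modules.
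\end{proof}

\begin{theorem}[cf.\ \cite{S}, Theorem 5.2.2]\label{action}
For every $k\in\C$, every $A$--module $M$ and every $n$, the algebra $W_{k,h}$ acts on $\si{n}(M)$, naturally in $M$. For every good resolution $P^\bullet$ of $M$ there is an isomorphism of $W_{k,h}$--modules
$$
\si{n}(M)\cong H^n(F_h(P^\bullet)).
$$
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{nat} applied to $R(M)$. For the second, consider the quasi--isomorphisms
$$
P^\bullet\leftarrow T(P^\bullet)\to T(I(P^\bullet))=R(P^\bullet),
$$
and continue them to $R(M)$ by applying $R$ to the chain joining $P^\bullet$ to $M$. All these complexes are uniform and consist of good modules. By Corollary \ref{exact}(b) and Lemma \ref{nat}, the functor $F_h$ turns all the maps into $W_{k,h}$--linear quasi--isomorphisms.
\end{proof}

\begin{remark}
The action preserves the cohomological degree. It also respects any additional grading of $M$ compatible with a grading of $A$ in which the $e_{i,-1}$ have degree zero, such as $\deg e_{i,r}=r+1$. Indeed, $R(M)$ and $F_h$ inherit this grading, and $w\otimes1$ has the same degree as $w$.
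\end{remark}

\subsection{The resolution of the vacuum representation}

From now on the level is generic, that is, $k\notin\mathbb Q$. For an integral weight $\lambda$ of $\g$, let $\hat\lambda$ be its extension of level $k$ with $\hat\lambda(\partial)=0$. We write $M_h(\lambda)^\vee$ and $M_h(\hat\lambda)^\vee$ for the contragradient Verma modules over $U_h(\g)$ and $U_h(\ag)$, and we omit $h$ for their classical versions.

The trivial $U_h(\g)$--module has a Bernstein--Gelfand--Gelfand resolution \cite{M}. Its $i$--th term is $\bigoplus_{\ell(w)=i}M_h(w\rho-\rho)^\vee$, where $w$ runs over the Weyl group of $\g$, and it reduces to the classical resolution modulo $h$. Let ${\rm Ind}$ be induction at level $k$ from the parabolic subalgebra corresponding to $\g[z]$. By the PBW theorem we obtain an exact sequence
\begin{equation}\label{bgg}
0\to V_{k,h}\to D^0\to\cdots\to D^{\dim\n}\to0,\qquad D^i=\bigoplus_{\ell(w)=i}{\rm Ind}\,M_h(w\rho-\rho)^\vee .
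\end{equation}
Here $V_{k,h}$ is the vacuum representation, so that $\overline V_{k,h}=V$. This is the complex used in \cite{S}.

About the quantum Wakimoto module $W_h(\lambda)$ we need only that it is, by construction, a weight module deforming the classical Wakimoto module. The latter has the character of the Verma module, and its part of $\partial$--degree zero is $M(\lambda)^\vee$ (see \cite{FF2,V2}). The next lemma follows the outline of \cite{S}, Section 2.3, with the Casimir operator in place of the Kac--Kazhdan criterion.

\begin{lemma}\label{wak}
We have ${\rm Ind}\,M_h(\lambda)^\vee\cong M_h(\hat\lambda)^\vee\cong W_h(\lambda)$, and this module is good.
\end{lemma}

\begin{proof}
Let $P$ be either ${\rm Ind}\,M_h(\lambda)^\vee$ or $W_h(\lambda)$. In both cases $\overline P$ has the character of $M(\hat\lambda)$, and its part of $\partial$--degree zero is $M(\lambda)^\vee$. Projection onto the highest weight line gives a homomorphism $\psi:P\to M_h(\hat\lambda)^\vee$. It is enough to show that $\overline\psi$ is injective, since the characters then force it to be bijective.

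Every nonzero $\g$--submodule of $M(\lambda)^\vee$ contains the highest weight vector, so $\overline\psi$ is injective in $\partial$--degree zero. A nonzero kernel would thus contain a singular vector of weight $\hat\lambda-\beta-n\delta$. Here $n>0$, $\beta$ is in the root lattice of $\g$, and $\delta$ is the minimal imaginary root. The irreducible module with this highest weight is a constituent of $\overline P$. It is then a constituent of $M(\hat\lambda)$, which has the same character. Comparing eigenvalues of the Casimir operator (\cite{K}, Ch.~2 and 9), we get
$$
2n(\hat\lambda+\hat\rho,\delta)=(\beta,\beta)-2(\lambda+\rho,\beta)\in\mathbb Q .
$$
This contradicts $k\notin\mathbb Q$.

The module $M_h(\hat\lambda)^\vee$ is cofree, being coinduced from $B$. The reduction of ${\rm Ind}\,M_h(\lambda)^\vee$ is free over $U(\m)$ by the PBW theorem. So the module is good.
\end{proof}

\begin{theorem}[cf.\ \cite{S}, Theorem 5.3.3]\label{main}
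Let $k\notin\mathbb Q$. Then $\si{n}(V_{k,h})=0$ for $n\neq0$, and the complex $F_h(D^\bullet)$, with terms
$$
F_h(D^i)=\bigoplus_{\ell(w)=i}F_h(W_h(w\rho-\rho)),
$$
is a resolution of the $W_{k,h}$--module $\si{0}(V_{k,h})$. In particular, this module is the intersection of the kernels of the screening operators $F_h(W_h(0))\to F_h(W_h(-\alpha_i))$, which are the components of the first differential.
\end{theorem}

\begin{proof}
By Lemma \ref{wak}, $D^\bullet$ is a good resolution of $V_{k,h}$ with the stated terms. By Lemma \ref{nat} and Theorem \ref{action}, $F_h(D^\bullet)$ is a complex of $W_{k,h}$--modules whose cohomology is $\si{\bullet}(V_{k,h})$.

Reduce \eqref{bgg} modulo $h$ and apply the exact functor $C(\cdot)$. By Lemma \ref{bic}(b), the complex $C(\overline D{}^i)$ has cohomology $F(\overline D{}^i)$, concentrated in degree $0$. Since the resolution is finite, it follows that
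$$
H^n(F(\overline D{}^\bullet))\cong H^n(C(V)).
$$
For $n\neq0$ this space vanishes by Proposition \ref{vac}. Hence $H^n(F_h(D^\bullet))=0$ for $n\ne0$, by Corollary \ref{exact}(a).
\end{proof}

In conclusion we spell out what Proposition \ref{red} means for the objects of \cite{S}. For $\g=\mathfrak{sl}_2$ the resolution of Theorem \ref{main} is a flat deformation of the classical one. For $l\geq2$ it is the classical resolution itself, and $W_{k,h}$ is the undeformed algebra ${\rm End}_{A^\sharp}F(\overline S)$, on which $h$ acts as zero. The cause is the element $[e_{i,0},[e_{i,0},e_{j,-1}]]$, which lies in $L^-$ and acts as $h$ times a nonzero operator.

We do not know whether a different choice of coinvariants gives a flat deformation in higher rank. The proof of Corollary \ref{exact}, and with it the vanishing statement of Theorem \ref{main}, would apply unchanged to any additive functor on good modules whose values are topologically free and reduce naturally to $F$.

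\end{document}
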